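\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Off-diagonal blocks and the density of Jones--Wenzl representations of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Contents}\medskip

Introduction

1. Operators with two eigenvalues

2. Jones--Wenzl sectors and their branching

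3. Duality of sectors

4. The Lie algebra of the Hecke generators

5. Closed images of the braid groups

\bigskip
\centerline{\bf Introduction}\medskip

Jones's representations of the braid groups $B_n$ came out of his work on subfactors. They are unitary at $q=e^{\pm2\pi\sqrt{-1}/r}$, and he asked for the closures of their images \cite{J}. The answer, found by Freedman, Larsen and Wang \cite{FLW}, underlies the universality of topological quantum computation. (Notation is fixed in Sections 2 and 3.)

\medskip\noindent{\bf Theorem 0.1.} {\it Let $r\ge5$, $r\ne6$ and $n\ge3$, with $n\ge5$ if $r=10$. Let $\lambda$ run over the $(2,r)$-admissible diagrams with $n$ boxes. Then the closure of the image of $B_n$ under $\bigoplus\rho_\lambda$ contains $\prod SU(V_\lambda)$.}

\medskip
The main theorem of their paper, \cite[Theorem 4.1]{FLW}, treats every sector of Wenzl's generalization from $SU(2)$ to $SU(k)$.

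\medskip\noindent{\bf Theorem 0.2.} {\it Let $r\ge5$, $r\neq6$, and let $\lambda$ be a $(k,r)$-admissible diagram with $n$ boxes, $2\le k\le r-2$, which is neither a row nor a column. If $r=10$, exclude $[2,1]$ and $[2,2]$. Put $N=\dim V_\lambda$. The closure of $\rho_\lambda(B_n)$ is the product of a finite group of scalars with the following group:

(1) $SU(N)$, if $\lambda$ is neither a hook nor $r$-symmetric;

(2) the image of $SU(m)$ in $\bigwedge^b\C^m$, where $m=\min(n-1,r-2)$, if $\lambda$ is a hook with $b+1$ rows;

(3) $SO(N)$ or $Sp(N)$, according as $\Sigma(\lambda)$ is even or odd, if $\lambda$ is $r$-symmetric and not a hook.}

\medskip
The arXiv version of \cite{FLW} has $m=n-1$ throughout case (2). This needs the correction made here when $n=r$; for example, $\dim V_{[4,1]}=3$ when $r=5$.

The original proof classifies the compact groups generated by a conjugacy class with two eigenvalues. It then removes the unwanted candidates by estimates of ranks and dimensions, and uses Goursat's lemma to separate the sectors. More elementary proofs are known for $k=2$. Aharonov and Arad \cite{AA} obtain the density needed for quantum computation from a bridge lemma and a decoupling lemma. Kuperberg \cite{Ku} proves Theorem 0.1, among other results, by showing inductively that each adjoint representation is irreducible and then applying Hall's lemma on subgroups of products. For generic $q$ and all diagrams, Marin \cite{Ma} found the Zariski closure by decomposing the Lie algebra generated by the transpositions of $S_n$. See \cite{HLM} for related work on quantum circuits.

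We prove both theorems with one short induction, based on two observations. First, the Lie algebra of the closed image is normalized by the spectral projections of the braid generators. So it is enough to compute the Lie algebra that these projections generate, and to check two traces. Second, on restriction to $n-1$ strands, $\End(V_\lambda)$ breaks into blocks $\Hom(V_\nu,V_\mu)$, and an off-diagonal block remembers $\lambda$, because $\lambda=\mu\cup\nu$. Apart from the copy forced by duality, such a block therefore occurs only once in all the sectors together. The last generator has a non-zero component in it, so our Lie algebra contains the whole block.

This gives density in each sector and independence of the sectors in the same step. It needs no classification of finite or compact groups, no rank estimates and no separate decoupling induction. The inputs are Wenzl's matrices and elementary Lie theory.

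The first observation is a simple instance of the idea behind Gabber's torus trick \cite[Theorem 1.0]{Ka}. The closest precedent for the second is Kuperberg's use of multiplicity-free restrictions, which he applies within one sector at a time. The answer in Section 4 has the same form as Marin's. Sections 2 and 3 contain known facts, with proofs included.

\section{Operators with two eigenvalues}

All Lie algebras are complex; for a compact group we mean the complexified Lie algebra. A Lie algebra generated by self-adjoint operators is closed under adjoints. It is therefore reductive, and its derived algebra belongs to a compact connected semisimple group of unitary operators.

\begin{lemma}\label{trick}
Let $e$ be a projection on $V$ and $g=a(1-e)+be$, where $ab\ne0$ and $a\neq\pm b$. A subspace of $\End(V)$ which is stable under $\Ad g$ is stable under $\ad e$.
\end{lemma}

\begin{pf}
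On the eigenspaces of $\ad e$ with eigenvalues $1,0,-1$, the operator $\Ad g$ acts by the distinct scalars $b/a,1,a/b$. Hence $\ad e$ is a polynomial in $\Ad g$.
\end{pf}

The lemma also reduces the two-eigenvalue theorem \cite[Theorem 1.1]{FLW} to a computation with weights familiar from Serre \cite{Se} and Deligne \cite{De}. We include the argument, although {\it the rest of the paper does not use it}.

\begin{thm}
Let $G\subset U(V)$ be closed, irreducible, and of positive dimension modulo scalars. Suppose that $G$ is topologically generated by the conjugates of an element $g$ with exactly two eigenvalues, whose ratio is not $-1$. Then the derived algebra of its Lie algebra $\fg$ is simple and irreducible on $V$. Its type and highest weight are
$$(A_l,\varpi_i),\quad (B_l,\varpi_l),\quad (C_l,\varpi_1),\quad\text{or}\quad(D_l,\varpi_i)\ \text{ with } i\in\{1,l-1,l\}.$$
\end{thm}

\begin{pf}
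Let $e$ be a spectral projection of $g$. Its $G$-conjugates generate an irreducible Lie algebra, whose derived algebra $\fs$ is therefore irreducible too. Let $S$ be the compact group of $\fs$. Then $e=c+x$ with $c$ scalar and $x\in\fs$, and $G\subset U(1)S$.

The space $V$ is a tensor product over the simple summands of $\fs$. If $x$ had non-zero components in two summands, it would have at least three eigenvalues. So $x$ lies in one summand, as do its conjugates, and $\fs$ is simple. By Lemma \ref{trick}, $\fs$ normalizes $\fg\subset\C\oplus\fs$. As $\fg\not\subset\C$, we get $[\fg,\fg]=\fs$.

Choose simple roots $\alpha_j$ for which $x$ is dominant. Each $\alpha_j(x)$ is $0$ or $1$, being an eigenvalue of $\ad e$. The difference $\varpi-w_0\varpi=\sum c_j\alpha_j$ of the highest and lowest weights takes the value $1$ on $x$, so some $c_j=1$. The $c_j$ are additive in $\varpi$ and are positive integers for each fundamental weight. Hence $\varpi$ is fundamental. By the tables of \cite{Bo}, a coefficient $1$ occurs only for the weights listed; in the exceptional types every coefficient is at least $2$.
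\end{pf}

\section{Jones--Wenzl sectors and their branching}

From now on $r\ge5$, $2\le k\le r-2$ and $l=r-k$. (The values $k=1,r-1$ give only one-dimensional sectors.) A Young diagram $\lambda$ is {\it $(k,r)$-admissible} if it has at most $k$ rows and $\lambda_1-\lambda_k\le l$. A standard tableau is admissible if, for each $m$, its entries $\le m$ fill an admissible diagram. The box in row $i$ and column $j$ has {\it content} $j-i$.

The {\it sector} $V_\lambda$ has an orthonormal basis $v_t$ indexed by the admissible tableaux of shape $\lambda$. Let $s_it$ be $t$ with $i$ and $i+1$ exchanged, and let $d$ be the content of the box of $i$ minus that of the box of $i+1$. Then $0<|d|<r$, and
\begin{equation}\label{adm}
s_it\text{ is admissible}\iff d\not\equiv\pm1\pmod r.
\end{equation}
Indeed, $|d|=1$ when the boxes are adjacent. Otherwise $|d|\geq 2$, and $|d|=r-1$ exactly when they end rows $1$ and $k$ of a subdiagram in which these rows differ by $l$. Define self-adjoint involutions $h_i$ by
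\begin{equation}\label{wenzl}
h_iv_t=w(d)\,v_t+\sqrt{1-w(d)^2}\;v_{s_it},\qquad w(d)=\tan\frac\pi r\,\cot\frac{\pi d}r .
\end{equation}
The function $w$ is odd and has period $r$. The second coefficient vanishes exactly when $s_it$ is not admissible. Put $e_i=(1+h_i)/2$. Wenzl \cite{We} proved that
$$\rho_\lambda(\sigma_i)=q-(1+q)e_i$$
defines a unitary representation of $B_n$, where $n$ is the number of boxes of $\lambda$. This is the representation of \cite[\S2]{FLW}.

If $\lambda$ is admissible for two values $k<k'$, it fits in a rectangle with $k$ rows and $r-k'$ columns, and all its subdiagrams are admissible for both. Thus $V_\lambda$ depends only on $\lambda$. Let $\Lambda_n$ be the set of diagrams with $n$ boxes which are admissible for some $k$. A {\it predecessor} $\mu\prec\lambda$ is an admissible diagram obtained by deleting one box. Sorting the tableaux by the position of $n$ gives
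$$V_\lambda|_{B_{n-1}}=\bigoplus_{\mu\prec\lambda}V_\mu .$$

Rows and columns are of {\it trivial type}. A {\it hook} is a diagram without the box $(2,2)$; we count rows and columns as hooks. Deleting the lowest box of the last column preserves admissibility, and every subdiagram of an admissible diagram with two columns is admissible. Following chains of predecessors, we conclude:

\begin{itemize}
\item[(A)] Every admissible diagram has an admissible tableau. Every diagram of non-trivial type descends to $[2,1]$.
\item[(B)] Every non-hook descends to $[2,2]$. If it has $n\ge5$ boxes, it does so through $[3,2]$ or $[2,2,1]$; hence it has a non-hook predecessor, and its sector has dimension at least $5$.
\end{itemize}

The next lemma goes back to \cite{We} and \cite{GW}.

\begin{lemma}\label{branch}
(1) If $\mu,\nu$ are distinct predecessors of $\lambda$, then $\lambda=\mu\cup\nu$, and the block $V_\nu\to V_\mu$ of $h_{n-1}$ is non-zero.

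(2) Two diagrams of non-trivial type with the same predecessors are equal.

(3) The sectors $V_\lambda$, $\lambda\in\Lambda_n$, are irreducible and pairwise inequivalent.
\end{lemma}

\begin{pf}
(1) The diagram $\mu\cap\nu$ is admissible. Extend one of its admissible tableaux through $\nu$ to a tableau $t$ of shape $\lambda$. Then $s_{n-1}t$ passes through $\mu$ and is admissible, so (\ref{wenzl}) gives the claim.

(2) By (1), we may assume that $\lambda$ has a single predecessor $\mu$. Let $c$ be the content of the box $\lambda\setminus\mu$. No $s_{n-1}t$ is admissible, so $d\equiv\pm1$ for $i=n-1$ and every $t$. Both signs occur, since $h_{n-1}$ is conjugate to $h_1$, which is not scalar by (A). So the contents of the boxes $\mu\setminus\nu$, $\nu\prec\mu$, form the set $\{c-1,c+1\}$ modulo $r$. As $r\nmid4$, it follows that $\mu$ determines $c$ modulo $r$. This determines the added box, because the possible contents $\mu_i+1-i$, $1\le i\le k$, are distinct modulo $r$. (To compare two diagrams, use the larger of their two values of $k$.)

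(3) By induction on $n$, an invariant subspace of $V_\lambda$ is a sum of some of the $V_\mu$. By (1), it contains all of them or none. Equivalent sectors have the same predecessors, so (2) applies. Rows and columns are recognized by $h_1=-1$ and $h_1=1$.
\end{pf}

Admissible hooks exist only for $n\le r$. For $3\le n\le r$, let $U=V_{[n-1,1]}$ be the Burau sector, and put $p=\min(n,r-1)$.

\begin{lemma}\label{hook}
We have $\dim U=p-1$. If $\lambda$ is a hook with $b+1$ rows, then $V_\lambda\cong\bigwedge^bU$, with each $e_i$ acting as a derivation. On $U$ the $e_i$ have rank one and generate the Lie algebra $\fgl(U)$.
\end{lemma}

\begin{pf}
A tableau of shape $\lambda$ is given by the set $I$ of its entries below the first row. It is admissible exactly when $I\subset\{2,\dots,p\}$: the only restriction arises for $n=r$, when the first row must be completed last. So $U$ has a basis $u_2,\dots,u_p$, and we send $v_t$ to the ordered product $\bigwedge_{j\in I}u_j$. We have
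$$d=-1,\quad 1,\quad -i,\quad i$$
according as $I$ contains neither of $i,i+1$, both, only $i$, or only $i+1$. Thus $e_i$ acts by $0$ in the first case, by $1$ in the second, and as it does on $U$ in the other two. On $U$ it has trace $1$ and kills $u_j$ for $j\ne i,i+1$. This is the action by derivations.

In terms of matrix units on $U$, we have $e_1=E_{22}$. For $2\le i<p$, the matrix $e_i$ is supported in rows and columns $i,i+1$, with non-zero off-diagonal entries. Once the Lie algebra contains $E_{ii}$, decomposing $e_i$ under $\ad E_{ii}$ yields $E_{i,i+1}$ and $E_{i+1,i}$, and their bracket yields $E_{i+1,i+1}$.
\end{pf}

\section{Duality of sectors}

We need the level-rank duality of \cite{GW} and \cite{KN}, with the signs found in \cite{FLW}. Write a box in the first $k$ rows as $(i,j+ml)$, with $1\le i\le k$, $1\le j\le l$ and $m\ge0$, and label it $(i,j,m)$. Consider the bijection
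$$\tau:(i,j+ml)\longmapsto(j,i+mk)$$
onto the boxes in the first $l$ rows. It negates contents modulo $r$ and fixes $(2,2)$.

A finite set of boxes is a $(k,r)$-admissible diagram exactly when, together with $(i,j,m)$, it contains $(i-1,j,m)$ and $(i,j-1,m)$. Here $(0,j,m)$ means $(k,j,m-1)$, $(i,0,m)$ means $(i,l,m-1)$, and triples with $m<0$ are ignored. This condition is symmetric in $(i,k)$ and $(j,l)$. So $\tau$ carries $(k,r)$-admissible diagrams $\lambda$ and tableaux $t$ to $(l,r)$-admissible ones, $\lambda^*$ and $t^*$. If $\lambda$ is admissible for two values of $k$, then $m=0$ on all its boxes and $\tau$ is ordinary transposition. Thus $*$ is a well-defined involution of $\Lambda_n$. It respects predecessors and hooks.

Call $\lambda$ {\it $r$-symmetric} if $\lambda^*=\lambda$. In that case either $k=l$ or $m=0$ throughout, so $\tau$ permutes the boxes of $\lambda$ by $(i,j,m)\mapsto(j,i,m)$. This permutation is a product of $\Sigma(\lambda)$ transpositions, where
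$$\Sigma(\lambda)=\sum_{i>j}t_{ij},\qquad t_{ij}=\#\{m:(i,j,m)\in\lambda\}.$$
The matrix $(t_{ij})$ is the $r$-tile of \cite{FLW}, and these definitions agree with theirs.

\begin{lemma}\label{dual}
There is a perfect bilinear pairing $V_\lambda\times V_{\lambda^*}\to\C$ for which every $h_i$ is skew. If $\lambda=\lambda^*$ and $n\ge2$, then $\dim V_\lambda$ is even, and the pairing is symmetric or alternating according as $\Sigma(\lambda)$ is even or odd.
\end{lemma}

\begin{pf}
Fix a numbering of the boxes of $\lambda$, and let $\epsilon(t)$ be the sign of $t$ relative to it. Put $\langle v_t,v_{t^*}\rangle=\epsilon(t)$, and let all other basis vectors pair to zero. Passing from $t$ to $t^*$ negates $w(d)$, and passing to $s_it$ negates $\epsilon(t)$. By (\ref{wenzl}), $h_i$ is skew. If $\lambda=\lambda^*$, then $\epsilon(t^*)=(-1)^{\Sigma(\lambda)}\epsilon(t)$. Also $t^*\ne t$, since the entry $2$ moves.
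\end{pf}

\section{The Lie algebra of the Hecke generators}

Let $\fh_n$ be the Lie algebra generated by $h_1,\dots,h_{n-1}$ acting on $\bigoplus_{\lambda\in\Lambda_n}V_\lambda$. The sectors are irreducible and pairwise inequivalent $\fh_n$-modules, and $V_{\lambda^*}$ is dual to $V_\lambda$.

By Lemma \ref{dual}, $\fh_n$ lies in the Lie algebra $\fa_n$ of operators which preserve each sector and are skew for the pairings. This is a direct sum of ideals $\fa_\lambda=\fa_{\lambda^*}$, one for each set $\{\lambda,\lambda^*\}$. If $\lambda\ne\lambda^*$, then $\fa_\lambda$ is $\fgl(V_\lambda)$, acting on $V_\lambda$ and on its dual. Otherwise it is $\mathfrak{so}(V_\lambda)$ or $\mathfrak{sp}(V_\lambda)$. For a non-hook $\lambda$, put $\fs_\lambda=[\fa_\lambda,\fa_\lambda]$. This algebra is simple and irreducible on $V_\lambda$: either $\dim V_\lambda\ge5$ by (B), or $\lambda=[2,2]$ and $\fs_\lambda=\mathfrak{sp}_2=\fsl_2$.

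Let $x\in\fgl(U)$ act on each $\bigwedge^bU$ as a derivation minus $\frac12\tr x$. By Lemma \ref{hook}, $2e_i$ then acts as $h_i$. So the restriction of $\fh_n$ to the sum of the hook sectors is the image of $\fgl(U)$. Let $\fs_0\cong\fsl(U)$ be the derived algebra of this image, extended by zero to the other sectors. For $n>r$ put $\fs_0=0$.

\begin{thm}\label{lie}
For all $r\ge5$ and $n\ge3$,
$$[\fh_n,\fh_n]=\fs:=\fs_0\oplus\bigoplus\fs_\lambda,$$
with one summand for each set $\{\lambda,\lambda^*\}$ of non-hooks.
\end{thm}

\begin{pf}
The left side lies in $\fs$ and projects onto $\fs_0$. It therefore suffices to show that $\fs_\lambda\subset\fh_n$ for every non-hook $\lambda$.

The first non-hook is $[2,2]$. The algebra $\fh_4$ maps onto $\fs_{[2,2]}=\fsl_2$, since proper subalgebras of $\fsl_2$ are reducible. Its restriction to the hooks is a quotient of $\fgl_3$, which has no quotient $\fsl_2$. The kernel of this restriction is thus a non-zero ideal of $\fs_{[2,2]}$, hence all of it. Now let $n\geq5$, and assume the assertion for $n-1$.

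\smallskip
{\it Blocks.} For $\mu,\nu\prec\lambda$, consider the elements of $\fa_\lambda$ supported on the matrix block $V_\nu\to V_\mu$ of $V_\lambda$ and on its mirror image $V_{\mu^*}\to V_{\nu^*}$ in $V_{\lambda^*}$. Call this subspace a {\it block}, and call the unordered pair $\{\mu,\nu^*\}$ its {\it type}. As an $\fh_{n-1}$-module, $\fa_n$ is the direct sum of the blocks. A block of type $\{\alpha,\beta\}$ is isomorphic to $V_\alpha\otimes V_\beta$, unless it is its own mirror image. In that case $\alpha=\beta$, and it is $\bigwedge^2V_\alpha$ or $S^2V_\alpha$.

The diagonal blocks, those with $\mu=\nu$, are the ones of type $\{\alpha,\alpha^*\}$. An off-diagonal block is the only block of its type, because $\lambda=\mu\cup\nu$. Those of type $\{\alpha,\alpha\}$ lie in $\alpha\cup\alpha^*$ and are their own mirror images.

\smallskip
{\it Step 1. If $\lambda$ is not a hook, every off-diagonal block $M$ of $\fa_\lambda$ lies in $\fh_n$.}

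At most one predecessor of $\lambda$ is a hook, namely the one obtained by deleting $(2,2)$. So $M$ has type $\{\alpha,\beta\}$, with $\alpha$ a non-hook and $\beta\ne\alpha^*$. By induction, $\fs_\alpha$ is an ideal of $\fh_{n-1}$. Let $z$ be the central element of its compact group which acts on $V_\alpha$ by the following scalar $\zeta$. If $\alpha=\alpha^*$, take $\zeta=-1$, recalling that $\dim V_\alpha$ is even. Otherwise take a primitive root of unity of order $\dim V_\alpha$, which is at least $5$. Then $z$ acts by $\zeta^{-1}$ on $V_{\alpha^*}$ and trivially on the remaining sectors, so it acts by a scalar on each block.

Suppose that $\beta\ne\alpha$. Then $z$ acts on $M$ by $\zeta$. The blocks on which it acts by $\zeta$ are those of the form $V_\alpha\otimes V_\delta$ with $\delta\ne\alpha,\alpha^*$. Here $\fs_\alpha$ acts irreducibly on the first factor and trivially on the second. So every $\fs_\alpha$-submodule has the form $V_\alpha\otimes Y$, and
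$$\Hom_{\fs_\alpha}(V_\alpha,V_\alpha\otimes V_\delta)\cong V_\delta$$
as $\fh_{n-1}$-modules. By Lemma \ref{branch}(3), these blocks are irreducible and pairwise inequivalent.

Suppose that $\beta=\alpha$, so that $\alpha\ne\alpha^*$. Then $M$ is $\bigwedge^2V_\alpha$ or $S^2V_\alpha$, which is irreducible under $\fs_\alpha=\fsl(V_\alpha)$. It is the only block on which $z$ acts by $\zeta^2$.

In both cases $M$ is irreducible and occurs exactly once in $\fa_n$. So any submodule with non-zero projection to $M$ contains $M$. The submodule $\fh_n$ has non-zero projection, since it contains $h_{n-1}$ (Lemma \ref{branch}(1)).

\smallskip
{\it Step 2. If the non-hook $\lambda$ has at least two predecessors, then $\fs_\lambda\subset\fh_n$.}

The off-diagonal blocks of $\fa_\lambda$ generate a non-zero subalgebra of $\fs_\lambda$, contained in $\fh_n$ by Step 1. It is normalized by the diagonal blocks and by itself, so it is an ideal. Hence it equals $\fs_\lambda$.

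\smallskip
{\it Step 3. The same holds if $\lambda$ has a single predecessor $\mu$.}

By (B), $\mu$ is not a hook, so $\fs_\mu\subset\fh_{n-1}$. Since $\fs_\mu$ is perfect, its image in $\fh_n$ lies in the sum of the $\fs_\kappa$ with $\mu\prec\kappa$. By Lemma \ref{branch}(2), each such $\kappa\neq\lambda$ has a second predecessor. Step 2 lets us subtract the components outside $\fs_\lambda$. What remains is $\fs_\mu$ acting on $V_\lambda=V_\mu$. This is all of $\fs_\lambda$: by Lemma \ref{branch}(2), $\lambda=\lambda^*$ if and only if $\mu=\mu^*$, and then the two forms agree up to a scalar.
\end{pf}

\section{Closed images of the braid groups}

Let $G$ be the closure of the image of $B_n$ acting on $\bigoplus_{\lambda\in\Lambda_n}V_\lambda$, and let $\fg$ be its Lie algebra.

\begin{thm}\label{closed}
Let $r\ge5$, $r\ne6$ and $n\ge3$. Then $\fg$ is an ideal of $\fs$. It contains every simple summand of $\fs$, except possibly the summand acting on $V_{[2,1]}$ or $V_{[2,2]}$ when $r=10$.
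\end{thm}

The exceptional values of $r$ enter only through the following lemma. It is due to Jones \cite{J}; we check it by the classical device of Galois conjugation.

\begin{lemma}\label{infinite}
If $r\ne6,10$, the group $\rho_{[2,1]}(B_3)$ is infinite. If $r=10$, the group $\rho_{[3,1]}(B_4)$ is infinite.
\end{lemma}

\begin{pf}
Put $g_i=q^{-1}\rho(\sigma_i)=1-(1+q^{-1})e_i$, so that $g_i^{-1}=1-(1+q)e_i$. On these Burau sectors, (\ref{wenzl}) gives $\tr e_i=1$ and
$$\tr(e_ie_{i+1})=\frac1{4\cos^2(\pi/r)}=\frac1{(1+q)(1+q^{-1})}.$$
Also $e_1e_3=0$ on $V_{[3,1]}$. Hence
$$\tr_{[2,1]}(g_1g_2^{-1})=1-q-q^{-1},\qquad \tr_{[3,1]}(g_1g_3g_2^{-1})=2-q-2q^{-1}.$$
If the respective image were finite, the trace would be a sum of two, or three, roots of unity. All its Galois conjugates would then have modulus at most $2$, or $3$.

For $r\ne6,10$, take $j=(r-1)/2$, $r/2-1$ or $r/2-2$, according as $r$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. Then $j$ is prime to $r$ and $r/3<j<r/2$, so $1-2\cos(2\pi j/r)>2$. For $r=10$, replacing $q$ by $e^{3\pi\sqrt{-1}/5}$ gives $|2-q-2q^{-1}|^2=5+2\sqrt5>9$.
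\end{pf}

\begin{pf}[Proof of Theorem \ref{closed}]
Let $S$ be the compact connected group of $\fs$, and let $Z$ be the torus of unitary operators which are scalar on every sector. Each braid generator is a scalar multiple of $\exp(\sqrt{-1}\,\theta h_i)$ with $\theta$ real, and the center of $\fh_n$ is scalar on every sector. So $G\subset ZS$ by Theorem \ref{lie}. On each sector the determinant takes finitely many values on $G$, whence $\fg\subset\fs$.

The eigenvalues $q$ and $-1$ satisfy the hypothesis of Lemma \ref{trick}. So $\fh_n$ normalizes $\fg$, and $\fg$ is an ideal of $\fs$. Only one simple summand of $\fs$ acts on a given sector of non-trivial type. That summand therefore lies in $\fg$ as soon as the image of $B_n$ on the sector is infinite.

For $r\ne10$, this holds for every such sector, by (A) and Lemma \ref{infinite}. For $r=10$, it holds for every sector whose diagram descends to $[3,1]$. These include $U$ when $n\ge4$. By (B), they also include $V_\lambda$ or $V_{\lambda^*}$ for each non-hook $\lambda$ with $n\geq5$.
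\end{pf}

\begin{pf}[Proof of Theorem 0.2]
The closure of $\rho_\lambda(B_n)$ is the restriction of $G$ to $V_\lambda$. By Theorem \ref{closed} it contains the restriction of $S$. As $G\subset ZS$, it is the product of that restriction with a group of scalars, which is finite because the determinant has finite image. Lemmas \ref{hook} and \ref{dual} and the definition of $\fs$ identify the restriction of $S$ with the group stated.
\end{pf}

\begin{pf}[Proof of Theorem 0.1]
Here $\fg=\fs$, so $S\subset G$. The only $(2,r)$-admissible hook of non-trivial type is $[n-1,1]$, on which $\fs_0$ acts as $\fsl(U)$. Suppose that a non-hook $\lambda$ and its conjugate $\lambda^*$ are both $(2,r)$-admissible. Then $\lambda^*$ is admissible for $k=2$ and for $k=r-2$, so it fits in a $2\times2$ square. Thus $\lambda=[2,2]$, where $\mathfrak{sp}_2=\fsl_2$. Consequently distinct $(2,r)$-admissible diagrams of non-trivial type belong to distinct summands of $\fs$, each acting as $\fsl(V_\lambda)$. So $S$ restricts onto $\prod SU(V_\lambda)$.
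\end{pf}

\end{document}
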